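\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\newtheorem{para}[equation]{}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}\newcommand{\bH}{\mathbb H}
\newcommand{\bD}{\mathbb D}\newcommand{\bT}{\mathbb T}\newcommand{\bE}{\mathbb E}
\newcommand{\DD}{\mathbf D}\newcommand{\TT}{\mathbf T}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
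\newcommand{\hh}{\mathfrak h}\newcommand{\fg}{\mathfrak g}
\newcommand{\rk}{\operatorname{rk}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gr}{\operatorname{Gr}}\newcommand{\spc}{\operatorname{sp}}

\title[Lattice cohomology and the space of divisors]
{Lattice cohomology of surface singularities and the space of divisors\\
(the case of an arbitrary link)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every complex normal surface singularity, with no restriction on its link, we attach a graded
$\Z[U]$--module: the compactly supported cohomology of its space of divisors. We prove that it is a
topological invariant. We also prove that, with rational coefficients, the analytic lattice cohomology
is the cohomology of the linearization of the same space at a line bundle. Specialization then gives
a morphism from the analytic theory to a topological one for all links. For rational homology spheres
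we identify it with the comparison morphism of \'Agoston and N\'emethi, and we show that its kernel can be
arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $(X,o)$ be a complex normal surface singularity with link $M$, and let $H$ be the torsion
subgroup of $H_1(M,\Z)$. If $M$ is a rational homology sphere ($\Q HS^3$), then each $h\in H$ carries two
lattice cohomologies. The topological one, $\bH^*_{top,h}$, is due to N\'emethi \cite{N}. Zemke \cite{Z}
identified this theory, over $\Z/2$, with Heegaard Floer homology. The analytic one, $\bH^*_{an,h}$,
is due to \'Agoston and N\'emethi \cite{AN1,AN2}; its Euler characteristic is the equivariant geometric
genus. An inequality between the two weight functions gives a morphism
$\mathfrak H^*_h:\bH^*_{an,h}\to\bH^*_{top,h}$.

This leaves two questions. The first is what $\mathfrak H_h^*$ means geometrically; its
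properties are the subject of the Problem in \cite[\S7]{AN2}. The second is what happens when the resolution
graph has cycles or vertices of positive genus. N\'emethi and Schefler \cite{NS} recently extended the
analytic theory of the structure sheaf to this generality. We know of no comparison morphism from
their theory to an invariant of the link. We answer both questions by one construction.

\subsection{} Fix a good resolution $\tX\to X$, a line bundle $\cL$ whose Chern class is the standard
representative $-r_h$, and a large exceptional cycle $c$. The line bundles with this Chern class form a family
$\{\cL_b\}$ over a connected abelian Lie group $B$. Its Lie algebra $Q$ maps onto $H^1(\cO_{\tX})$, and
$B={\rm Pic}^0(\tX)$ if $M$ is a $\Q HS^3$. We consider
\begin{align*}
\bD&=\{(b,[s])\ :\ b\in B,\ 0\neq s\in H^0(\cL_b|_c)\},\\
\bT&=\{(a,[s])\ :\ a\in Q,\ 0\neq s\in H^0(\cL|_c),\ s\cdot a=0\ \text{in}\ H^1(\cL)\}.
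\end{align*}
Thus $\bD$ parametrizes equations of effective divisors up to order $c$, and $\bT$ is obtained by
linearizing its equations at $\cL$. Both have expected dimension $N=\dim B+\chi(\cL|_c)-1$. For $c\gg0$ set
\[\DD_h^d=H_c^{2N-d}(\bD,\Z),\qquad \TT^d(\cL)=H^{2N-d}_c(\bT,\Z).\]
These are graded $\Z[U]$--modules, where $U$ acts by the hyperplane class. The space $\bT$ is always algebraic, and
so is $\bD$ if $M$ is a $\Q HS^3$. In these cases $\Gr_n$ denotes the graded piece of weight
$2(N-n)$ of the rational cohomology.

\begin{theorem}\label{main} Let $(X,o)$ be any normal surface singularity.

(a) $\DD_h^*$ depends only on the topological type of $(X,o)$ and on $h$.

(b) There are isomorphisms $\Gr_n\TT^{2n-q}(\cL)\simeq\bH^q_{an}(\cL)_{2n}\otimes\Q$, compatible with $U$,
and no other weights occur.

(c) There is a canonical graded $\Z[U]$--morphism $\spc:\TT^*(\cL)\to\DD^*_h$. It is injective in all
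large degrees.

(d) There is a spectral sequence which converges to $\DD_h^*\otimes\Q$ and starts from the cohomology of the
sublevel sets of a weight function on the cubes of the lattice, parametrized by the torus $H^1(M,\C^*)$;
see Theorem \ref{th:top}.

(e) If $M$ is a $\Q HS^3$, then this spectral sequence degenerates and gives
$\Gr_n\DD_h^{2n-q}\simeq(\bH^q_{top,h})_{2n}\otimes\Q$. For the natural line bundle $\cL=\cO_{\tX}(-r_h)$,
the morphism $\spc$ preserves the weight filtrations and $\Gr(\spc)=\mathfrak H^*_h\otimes\Q$.
\end{theorem}

Over $\C$, Deligne's splitting identifies $\TT^*(\cL)$ with its weight graded version. Hence (a)--(c) give, for every singularity, a
canonical nonzero morphism from its analytic lattice cohomology to an invariant of its link.
A linearization can have larger dimension than the space itself. Accordingly, the kernel of
$\mathfrak H_0^*$ has unbounded rank already on the Brieskorn spheres $\Sigma(2,3,6k+1)$ (Example \ref{ex:ker}).

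The theorem has two limitations. Parts (b), (d) and (e) are proved with rational coefficients only. Also, we expect
$\DD^*_h$ to be a Heegaard Floer group when $b_1(M)>0$ as well, but we do not prove this.

\subsection{} Spaces of divisors describe Seiberg--Witten theory on Seifert manifolds \cite{MOY} and on
projective surfaces \cite{DKO}. For singularities they were studied by Nagy and N\'emethi \cite{NN1,NN2}, and
Lemma \ref{lem:strata} is a version of their structure theorem for effective Cartier divisors. The
linearization is the derivative complex of Green and Lazarsfeld \cite{GL}. We pass to a lattice by
Laumon's homogeneous Fourier transform \cite{Lau}, in the form known as dimensional reduction \cite{Da}, followed by
the description of subspace arrangements by diagrams \cite{ZZ}. Arrangements were related to the
lattice homology of curves by Gorsky and N\'emethi \cite{GN}.

\subsection{} Section 2 contains the notation and the combinatorics of the weight functions.
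Section 3 introduces $\bD$ and proves (a). Section 4 introduces $\bT$ and proves (c). Section 5 constructs the
spectral sequence of an arrangement. It is applied in Section 6 to prove (b), and in Section 7 to
prove (d) and (e). Section 8 contains two examples.

\section{Preliminaries. Weight functions and posets}

\subsection{The lattice cohomologies} \cite{N,AN2,NS}

\begin{para} {\bf Notation.} Let $\phi:\tX\to X$ be a good resolution of a small Stein representative, with exceptional curve
$E=\sum_{v\in\cV}E_v$. Let $L$ be the lattice of exceptional cycles and $L'$ its dual, so that $H=L'/L$. Let
$r_h\in L'$ be the representative of $h$ with coefficients in $[0,1)$. We fix a line bundle $\cL$ with
$c_1(\cL)=-r_h$. For $l\in L_{\geq0}$ set $\chi_h(l)=\chi(\cL|_l)$ and
\[F(l)=H^0(\cL(-l))\subset H^0(\cL),\qquad G(l)={\rm im}\big(H^1(\cL(-l))\to H^1(\cL)\big).\]
Their codimensions are denoted by $\hh(l)$ and $\fg(l)$; thus $\fg(l)=h^1(\cL|_l)$.

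A morphism of coherent sheaves on $\tX$ which is surjective at the general point of each $E_v$ is surjective
on $H^1$. This gives the last two of the following identities, where $0\ne s\in H^0(\cL)$:
\begin{equation}\label{eq:FG}
\begin{gathered}
F(l)\cap F(m)=F(\max\{l,m\}),\qquad G(l)+G(m)=G(\min\{l,m\}),\\
s\cdot H^1(\cO_{\tX})=G({\rm div}_E\,s).
\end{gathered}
\end{equation}
If $M$ is a $\Q HS^3$, then $H^1(\cO_{\tX}(-E))=H^1(\cO_{\tX})$, and therefore
\begin{equation}\label{eq:QHS}
F(l)\cdot H^1(\cO_{\tX})\subset G(l+E).
\end{equation}
\end{para}

\begin{para} {\bf The modules.} A cube is a box $[l,l']$ with $0\leq l\leq l'\leq l+E$. An increasing sequence of
cubical complexes $S_n$ defines $\bH^q=\oplus_nH^q(S_n,\Z)$. The $n$-th summand has degree $2n$, and $U$ acts
by restriction.

For an arbitrary link, let $\widehat S^{an}_n$ be the union of the cubes with $\hh(l')-\fg(l)\leq n$. We
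write $\bH^*_{an}(\cL)$ for the resulting module. For $\cL=\cO_{\tX}$ this is the cohomological form of the theory of
\cite{NS}: the points of the doubled lattice used there are the centres of our cubes.

If $M$ is a $\Q HS^3$, let $S_n^{top}$ and $S^{an}_n$ be the unions of the cubes on whose vertices
$w^{top}=\chi_h$, respectively $w^{an}=\hh-\fg$, is at most $n$. For $\cL=\cO_{\tX}(-r_h)$ they define
$\bH^*_{top,h}$ and $\bH^*_{an,h}$, and the inclusions $S_n^{top}\subset S_n^{an}$ define $\mathfrak H^*_h$ \cite[\S7]{AN2}.
We will prove Theorem \ref{main}(b) for both $\widehat S_n^{an}$ and $S_n^{an}$. All these complexes are finite.
\end{para}

\subsection{Two posets}\label{ss:posets}

Fix $c\geq E$ and let $R=\{l\in L:0\leq l\leq c\}$. For $\epsilon\in\{0,1\}$ set
\[\Pi_\epsilon=\{(l,l')\in R\times R\ :\ l'\leq l+\epsilon E\},\qquad
(l,l')\preceq(m,m')\ \Leftrightarrow\ l\geq m\ \text{and}\ l'\leq m'.\]
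Any two elements of $\Pi_\epsilon$ have a meet. We identify a poset with its order complex.

We regard $\Pi_0$ as the set of all boxes $[l',l]$, ordered by reverse inclusion. In $\Pi_1$, the pairs
with $l\leq l'$ are the cubes $[l,l']$, ordered by inclusion.

\begin{lemma}\label{lem:poset}
An upper set of $\Pi_0$ is homotopy equivalent to the union of its boxes. An upper set of $\Pi_1$ is homotopy
equivalent to the subposet of its cubes. In particular, neither has cohomology in degrees above $|\cV|$.
\end{lemma}
\begin{proof}
By Quillen's fibre lemma \cite[Prop.~1.6]{Q}, it suffices to show that the cubes above a given element $(l,l')$ form
a contractible poset. In $\Pi_0$ these are the cubes contained in a box. In $\Pi_1$ they form a product over
$v\in\cV$. The $v$-th factor is a single edge if $l'_v=l_v+1$. Otherwise it is the zigzag of those cells of $[0,c_v]$ which meet
$[l'_v,l_v]$.
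\end{proof}

\begin{lemma}\label{lem:cubes}
Assume that $M$ is a $\Q HS^3$. For a cube $\square=[l,l']$ set
\begin{align*}
\omega^{top}(\square)&=\chi_h(l)-h^1(\cL(-l)|_{l'-l})=\chi_h(l')-h^0(\cL(-l)|_{l'-l}),\\
\omega^{an}(\square)&=\hh(l)-\fg(l').
\end{align*}
In both cases the face poset of $S_n$ is contained in $\{\square:\omega(\square)\leq n\}$, and the inclusion is
a homotopy equivalence.
\end{lemma}
\begin{proof}
We claim that a cube of positive dimension has a facet with the same value of $\omega$, such that the projection
onto this facet does not increase $w$. By induction, $\omega(\square)$ is then the minimum of $w$ on
$\square$, and $S_n\cap\square$ is contractible whenever $\omega(\square)\leq n$. So the lemma follows from the claim by Quillen's
fibre lemma. Write $l'-l=E_I=\sum_{v\in I}E_v$.

In the topological case choose $v\in I$ with at most one neighbour in $I$, and let $e$ be the degree of $\cL(-l)$
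on $E_v$. Along each $v$--edge of $\square$ the increment of $\chi_h$ is $e$ or $e+1$. If $e\geq0$, take the facet
$[l,l'-E_v]$; here $h^1$ is unchanged, since $\cL(E_v-l')|_{E_v}$ has degree at least $-1$. If $e<0$, take $[l+E_v,l']$; here
$h^0$ is unchanged.

In the analytic case take any $v\in I$. If $F(l+E_v)=F(l)$, then by \eqref{eq:FG} the function $\hh$ is constant along the
$v$--edges of $\square$, and we take $[l+E_v,l']$. Otherwise there is $s\in F(l)$ such that
$m={\rm div}_E\,s$ has $m_v=l_v$. By \eqref{eq:FG} and \eqref{eq:QHS} we have $G(m)\subset G(l')$, hence
$G(l'-E_v)\subset G(\min\{m,l'\})=G(l')$. Then $\fg$ is constant along the $v$--edges, and we take $[l,l'-E_v]$.
\end{proof}

\section{The space of divisors and its topological invariance}

\subsection{Definition and independence of the choices}\label{ss:def}

\begin{para} {\bf The family of line bundles.} Set
\[\Omega=H^1(E,\C^*),\quad Q_0=H^1(\cO_{\tX}(-E)),\quad B=\Omega\times Q_0,\quad Q=H^1(E,\C)\oplus Q_0.\]
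Here $\Omega$ is the identity component of $H^1(M,\C^*)$, a torus of dimension $b_1=b_1(M)$; it is the torus meant in
Theorem \ref{main}(d). The map $\exp:Q\to B$ is the universal covering. We represent the elements of $Q_0$ linearly by
\v Cech cocycles, and for $b=(\rho,a)$ we set $\cL_b=\cL\otimes\rho\otimes\exp(a)$. The restriction of $\cL_b$ to $E$
does not depend on $a$.

Since $E$ is nodal, $H^1(E,\C)\to H^1(\cO_E)$ is onto, hence so is $Q\to H^1(\cO_{\tX})$. Thus every line bundle with
Chern class $-r_h$ occurs in the family.

We call a cycle $c\geq E$ \emph{large} if $H^1(\cL_b(-c))=0$ for all $b$. By the Grauert--Riemenschneider
theorem this holds whenever $-c-r_h-K_{\tX}$ is nef. So there are arbitrarily big large cycles which depend
only on the graph and $h$.
\end{para}

\begin{para} {\bf A filtered complex.} Fix a large $c$. Let $\Delta$ be a union of disjoint discs transversal to $E$
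at smooth points. If each $E_v$ meets enough of them, then $H^1(\cL_b(\Delta-l)|_{c-l})=0$ for all $b\in B$ and $l\in R$. Then
\[K^0(l)=H^0(\cL_b(\Delta-l)|_{c-l})\ \stackrel{\partial}{\longrightarrow}\
K^1(l)=H^0(\cL_b(\Delta-l)|_{(c-l)\cap\Delta})\]
is a map of vector bundles on $B$. These are subbundles of $K^i=K^i(0)$. For $l\leq l'$, the complex
$K^\bullet(l)/K^\bullet(l')$ computes the cohomology of $\cL_b(-l)|_{l'-l}$. Moreover
\begin{equation}\label{eq:K}
K^i(l)\cap K^i(m)=K^i(\max\{l,m\}),\qquad K^1(l)+K^1(m)=K^1(\min\{l,m\}).
\end{equation}
The space $\bD=\bD_c$ of the introduction is the closed subspace $\{\partial s=0\}$ of the bundle of lines $\bP K^0$. We write
$u=c_1(\cO(1))$ and $N_c=\dim B+\chi_h(c)-1$.

If $M$ is a $\Q HS^3$, then $B=Q=Q_0$. On the projective curve $c$ the cocycles can be chosen algebraic, and they are
nilpotent. In this case all the above objects are algebraic.
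\end{para}

\begin{lemma}\label{lem:indep}
In the range $d<2\chi_h(c)-1$, the groups $H_c^{2N_c-d}(\bD_c,\Z)$ and the action of $u$ on them are independent of the
large cycle $c$, of the cocycles, of $\cL$, and of $\phi$.
\end{lemma}
\begin{proof}
Let $c\leq c'$ be large. The restriction $H^0(\cL_b|_{c'})\to H^0(\cL_b|_c)$ is onto, and the kernels form a vector
bundle $J$ of rank $N_{c'}-N_c$. Hence $\bD_{c'}\setminus\bP J$ is an affine bundle of this rank over $\bD_c$. Since
$\dim\bP J=N_{c'}-\chi_h(c)$, the independence of $c$ follows.

Next, replace $Q_0$ by any finite dimensional space which maps linearly to cocycles of $\cO(-E)|_{c-E}$ and
onto their cohomology. Then $\bD_c$ changes only by a vector space factor, and $N_c$ changes accordingly.
Changing $\cL$ amounts to a translation of $B$.

Finally let $\pi$ be the blow up of a point of $E$, with new curve $E_{new}$. It induces an isomorphism of the
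groups $B$. The new representative of $h$ is $\pi^*r_h-\varepsilon E_{new}$ with $\varepsilon\in\{0,1\}$. Put
$\cL'=\pi^*\cL(\varepsilon E_{new})$ and $c'=\pi^*c+\varepsilon E_{new}$. Then $R\pi_*\cL'_b=\cL_b$ and
$R\pi_*\cL'_b(-c')=\cL_b(-c)$. So $c'$ is large, and it gives the same $\bD$ and the same $N$.
\end{proof}

\begin{definition}
We denote these stable groups by $\DD^d_h$, and we let $U$ act by $u$.
\end{definition}

\begin{para}\label{par:LH} {\bf Large degrees.} The fibres of the proper map $p:\bD\to B$ are projective spaces of dimension at least
$\chi_h(c)-1$. Thus the powers of $u$ give a morphism $\oplus_{j<\chi_h(c)}\Z[-2j]\to Rp_*\Z$ whose cone
lies in degrees $\geq2\chi_h(c)$. By Poincar\'e duality on $B$,
\[\DD^d_h\simeq\bigoplus_{i\equiv d\ ({\rm mod}\ 2)}H_i(B,\Z)=\bigoplus_{i\equiv d\ ({\rm mod}\ 2)}\Lambda^iH^1(M,\Z)
\qquad\text{for } d\geq2\dim B,\]
and $U:\DD_h^{d+2}\to\DD_h^d$ is bijective in this range.
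\end{para}

\subsection{The strata}

For $s\in K^0$ let $\ord s$ be the greatest $l\in R$ with $s\in K^0(l)$. Fix $l\in R\setminus\{c\}$ and put
$l^+=\min\{l+E,c\}$. Then $E_I=l^+-l$ is the support of $c-l$. Define
\[\bD_l=\{\ord s=l,\ \partial s=0\}\ \subset\ \bE_l=\{\ord s=l,\ \partial s\in K^1(l^+)\}\ \subset\ \bP K^0.\]
Let $\overline\bD_l$ be the space of pairs $(\rho,[\bar s])$, where $\rho\in\Omega$ and $\bar s$ is a section of
$\cL(-l)\otimes\rho|_{E_I}$ which is nonzero on every component. Taking the leading term defines a map
$\bE_l\to\overline\bD_l$. It is a fibre bundle, and each fibre is an affine bundle over $Q_0$.

\begin{lemma}\label{lem:strata}
(a) On every fibre of $\bE_l\to\overline\bD_l$, the section $\partial s$ of $K^1(l^+)\otimes\cO(1)$ is transversal to the zero section.

(b) Every fibre of $\bD_l\to\overline\bD_l$ is biholomorphic to a vector space.
\end{lemma}
\begin{proof}
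Fix $(\rho,\bar s)$.

(a) At a zero $(b,s)$, the image of the derivative contains $\partial K^0(l^+)$. Modulo this subspace, the derivative is the
obstruction to deforming $s$ with fixed leading term. Up to sign this is the map
\[Q_0=H^1(\cO_{\tX}(-E))\stackrel{\cdot s}{\longrightarrow}H^1(\cL_b(-l^+)|_{c-l^+}).\]
It is onto, because the underlying map of sheaves has finite cokernel.

(b) Put $z=c-l$ and let $\cN$ be the nilradical of $\cO_z$. Pass from $E_I$ to $z$ by adding one component at
a time. This gives ideals $\cN=\cN_0\supset\cN_1\supset\cdots$, where each $\cN_i/\cN_{i+1}$ is a line bundle on some $E_v$
and is killed by $\cN$.

Let $x$ be a zero of $\bar s$, and let $f_x\in\cO_{z,x}$ lift a local expression of $\bar s$. Multiplication by $f_x$ on
$(\cN_i/\cN_{i+1})_x$ is injective with finite dimensional cokernel. Lift these cokernels to subspaces of
$\cN_{i,x}$, and let $\Gamma_x$ be their sum. By successive division, each element of $f_x+\cN_x$ can be written uniquely as
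$(1+\eta)(f_x+\gamma_x)$ with $\eta\in\cN_x$ and $\gamma_x\in\Gamma_x$. So the Cartier divisors on $z$ which lift
${\rm div}\,\bar s$ are parametrized by the vector space $\Gamma=\oplus_x\Gamma_x$.

Take a fine Stein covering of $z$ in which each $x$ lies in only one open set. Choose local sections $s_i(\gamma)$ of
$\cL(-l)\otimes\rho$ which lift $\bar s$, equal $f_x+\gamma_x$ near $x$, and are independent of $\gamma$ on the other open sets.
Then $s_i(\gamma)/s_j(\gamma)=\exp\theta_{ij}(\gamma)$, where $\theta$ is a polynomial map from $\Gamma$ to the cocycles of $\cN$. A point of the
fibre with divisor $\gamma$ is a pair $(a,\{\exp(\eta_i)s_i(\gamma)\})$, where $\eta$ is a $0$--cochain of $\cN$ and
\[a_{ij}-\eta_i+\eta_j=\theta_{ij}(\gamma).\]
The left hand side is linear in $(a,\eta)$ and independent of $\gamma$. It maps onto the cocycles, because
$Q_0\to H^1(\cN)$ is onto, and it has finite dimensional kernel. So we get a holomorphic bijection from the
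product of $\Gamma$ with this kernel onto the fibre. The fibre is a manifold by (a), hence this map is biholomorphic.
\end{proof}

\subsection{Independence of the analytic structure}

\begin{theorem}\label{th:inv}
Up to isomorphism, the graded $\Z[U]$--module $\DD_h^*$ depends only on the resolution graph and on $h$.
\end{theorem}
\begin{proof}
By Laufer \cite[Th.~3.2]{La}, two good resolutions with the same graph (including the genera) are joined
by holomorphic families over connected manifolds, in which $E$ deforms as a relative normal crossing divisor. So consider
such a family over a small ball $T$.

Choose $c$ large for all fibres, and a line bundle with Chern class $-r_h$ on the total space. By coherence and base
change, finitely many cocycles generate $H^1(\cO(-E)|_{c-E})$ on every fibre. We use them in place of $Q_0$, as allowed
by the proof of Lemma \ref{lem:indep}. We obtain a family $\pi:\bD_T\to T$ with a global class $u$. By base change and \ref{par:LH},
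it is enough to show that the sheaves $R^k\pi_!\Z$ are locally constant. This may be checked on the members of a finite
stratification.

By Lemma \ref{lem:strata} and the implicit function theorem, $\bD_{l,T}\to\overline\bD_{l,T}$ is a topological submersion whose
fibres are complex vector spaces. So its direct image with compact supports is a shift of $\Z$, and we may replace
$\bD_{l,T}$ by $\overline\bD_{l,T}$.

Let ${\rm Div}$ and ${\rm Pic}$ be the relative spaces of effective Cartier divisors and of line bundles on the nodal curves $E_I$, in the relevant multidegree. Consider
\[\overline\bD_{l,T}\longrightarrow(\Omega\times T)\times_{\rm Pic}{\rm Div}\longrightarrow{\rm Div}.\]
The first map is a principal $(\C^*)^{e-1}$--bundle, where $e$ is the number of connected components of $E_I$. The second is a fibre bundle too. Indeed,
$H^1(E,\C)$ maps onto the vector bundle $H^1(\cO_{E_I})$, and $H^1(E,\Z)$ maps onto $H^1(E_I,\Z)$.

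A nonzero Cartier divisor supported at a node $xy=0$ has a unique equation $x^i+\lambda y^j$ with $i,j\geq1$ and
$\lambda\in\C^*$. Stratify ${\rm Div}$ by these exponents. The fibres over $T$ of a stratum are products of copies of $\C^*$ and of symmetric
powers of the punctured components of $E_I$. So each stratum is topologically a product over $T$. As $T$ is
contractible, the same holds for any fibre bundle over it. Applying this twice finishes the proof.
\end{proof}

The oriented link determines the graph up to blow ups \cite{Neu}. Hence Theorem \ref{main}(a) follows from Lemma \ref{lem:indep} and
Theorem \ref{th:inv}.

\section{The linearization and the specialization morphism}

\subsection{Rescaling}\label{ss:resc}
Pull $K^\bullet$ back to $Q$ and trivialize it holomorphically. Split the fibre at $0$ as
\[K^0=H^0(\cL|_c)\oplus V,\qquad K^1=H^1(\cL)\oplus V,\]
so that $\partial(0)={\rm diag}(0,1)$. Then
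\[\partial(a)=\begin{pmatrix}\mu(a)+O(a^2)&O(a)\\O(a)&1+O(a)\end{pmatrix},\qquad\mu(a)s=\pm\,s\cdot a,\]
since the cup product is the first order obstruction to deforming a section \cite{GL}. Put
$g_\tau={\rm diag}(1,\tau)$ and $k_\tau={\rm diag}(\tau^2,\tau)$. The maps
\[\partial^\tau(a)=k_\tau^{-1}\,\partial(\tau^2a)\,g_\tau\]
extend to $\tau=0$, with $\partial^0(a)={\rm diag}(\mu(a),1)$.

Let $\mathfrak D=\{(a,\tau,[s]):\partial^\tau(a)s=0\}$, a space over $Q\times[0,1]$. Its fibre at $\tau=0$ is $\bT$. Its fibre at
$\tau=1$ is the covering $\widetilde\bD=Q\times_B\bD$ of $\bD$. Rescaling identifies $\mathfrak D\setminus\bT$ with
$\widetilde\bD\times(0,1]$, whose compactly supported cohomology is zero.

\begin{definition} The morphism $\spc$ is the composite
\[H_c^*(\bT)\stackrel{\simeq}{\longleftarrow}H^*_c(\mathfrak D)\longrightarrow H^*_c(\widetilde\bD)\longrightarrow H^*_c(\bD),\]
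where the last map is summation over the fibres of the covering.
\end{definition}

\subsection{Proof of Theorem \ref{main}(c)}
The map $[s]\mapsto[g_\tau s]$ is injective on $\mathfrak D$ and proper. It identifies $\mathfrak D$ with the space of triples
$(a,\tau,[s])$, where $s\in H^0(\cL_{\exp(\tau^2a)}|_c)$, and where $s\cdot a=0$ is imposed if $\tau=0$. This description does not involve the trivialization or the splittings.

The affine bundles and the identifications under blow up in the proof of Lemma \ref{lem:indep} pull back to $\mathfrak D$, since they do not change $H^1(\cL)$. Hence the
stable groups $\TT^d(\cL)=H_c^{2N-d}(\bT,\Z)$ and the $\Z[U]$--morphism $\spc$ are independent of $c$ and $\phi$.

The argument of \ref{par:LH} also applies to $\bT$ and $\mathfrak D$. For $d\geq2\dim B$ it gives $\TT^d(\cL)=\Z$ if $d$ is even, and
$\TT^d(\cL)=0$ if $d$ is odd. It also shows that $\spc$ maps this $\Z$ isomorphically onto the summand $H_0(B,\Z)$. \qed

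\section{Arrangements of linear pieces}

From now on the coefficients are rational, except in Section 8.

\subsection{Dimensional reduction}
Let $f:\C^2\to\C$ be given by $f=1+xy$. Let $\cK$ be the part of $Rf_!\Q[1]$ which is anti-invariant under $x\leftrightarrow y$. Then
\[H^*_c(\C,\cK)=0,\qquad\cK_0=H^1_c(\C^*)=\Q.\]
For a space $Z$ with a function $W:Z\to\C$ we set $\Phi^*(Z)=H_c^*(Z,W^*\cK)$. This is contravariant for closed inclusions.
It equals the anti-invariant part of $H_c^{*+1}(\{W=1+xy\})$. So for algebraic data it carries a mixed Hodge structure,
and the Mayer--Vietoris spectral sequences of closed subvarieties respect it \cite{De}.

\begin{lemma}\label{lem:red}
Let $p:Z\to S$ be a complex vector bundle, and let $W$ be linear on its fibres. Let $S_Z\subset S$ be the set
over which $W$ vanishes identically.

(a) Restriction to $Z|_{S_Z}$ gives $Rp_!W^*\cK\simeq\Q_{S_Z}[-2\rk Z]$.

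(b) Let $S$ be a complex manifold, and let $Z'\subset Z$ be a subbundle of corank $k$ on which $W=0$. Assume that $W$ is a transversal holomorphic section
of $(Z/Z')^*$. Then $\Phi^*(Z)\to\Phi^*(Z')$ is $(-1)^k$ times the Gysin map of $S_Z\subset S$.
\end{lemma}
\begin{proof}
A vector space with a nonconstant affine function has $\Phi^*=0$. This gives (a).

In (b), the restriction comes from a morphism $\Q_{S_Z}[-2k]\to\Q_S$. Any such morphism is a locally constant multiple of the Gysin morphism.
Locally $W=\sum_{i\leq k}x_i\beta_i$. Removing one $\beta_i$ at a time, we reduce to $W=x\beta$ on $\C^2$. By (a), $\Phi^2(\C^2)$ restricts
isomorphically to $H^2_c$ of each of the two axes. The sum of the two integrals is the integral over $W^{-1}(0)$. By
integration along the fibres of $W$, it factors through $H^0_c(\C,\cK)=0$. So the multiple is $-1$.
\end{proof}

\subsection{Linear pieces}\label{ss:pieces}
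Let $\partial:K^0\to K^1$ be one of the maps of the previous two sections, over $S=B$, $Q$ or $Q\times[0,1]$. Put $r=\rk K^1$, so that $\rk K^0=r+\chi_h(c)$.
Let $Y$ be the total space of $(K^1)^*\otimes\cO(-1)$ over $\bP K^0$. Its points are the classes
$[s,\beta]=[\lambda s,\lambda^{-1}\beta]$, and we set $W=\beta(\partial s)$. By Lemma \ref{lem:red}(a),
\begin{equation}\label{eq:Y}
\Phi^{*+2r}(Y)\simeq H^*_c(\{\partial s=0\}).
\end{equation}
This commutes with $u$, and in the algebraic case it shifts the weights by $2r$.

Subbundles $A\subset K^0$ and $C\subset K^1$ define a closed subspace of $Y$, the \emph{linear piece}
\[Z=\{[s,\beta]:s\in A,\ \beta|_C=0\}.\]
For $x\in S$ put $J_x=\{s\in A_x:\partial s\in C_x\}$, and define
\begin{equation}\label{eq:omega}
\nu(Z)=\chi_h(c)+\rk C-1,\qquad\omega_x(Z)=\chi_h(c)+\rk C-\dim J_x.
\end{equation}
Neither number decreases when $Z$ is made smaller.

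\begin{lemma}\label{lem:piece}
Let $p:Z\to S$ be the projection. The complex $Rp_!W^*\cK$ has cohomology only in the degrees $2(\rk K^0-1-n)$ with $n\leq\nu(Z)$. In such a degree it is the
constant sheaf on the closed set $\{x:\omega_x(Z)\leq n\}$. Its generators $e_n$ can be chosen so that
$ue_n=e_{n-1}$, and so that restriction to a smaller linear piece sends $e_n$ to $e_n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:red}(a), the complex is the direct image of $\Q$ from the family of projective spaces $\bP J_x$, shifted by $2(r-\rk C)$.
Put $e_n=(-1)^{\rk C}u^{\nu(Z)-n}$. Only the last claim needs proof, and it can be checked over a point.

If $A$ is made smaller, the claim is clear. Suppose that the dimension of $C$ increases by one. If $J$ does not change, the restriction
is multiplication by the Euler class $-u$ of $\cO(-1)$. Otherwise, by Lemma \ref{lem:red}(b), it is minus the Gysin map of a hyperplane. In both
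cases $u^i$ goes to $-u^{i+1}$.
\end{proof}

\subsection{The spectral sequence}
An \emph{arrangement} is an increasing family of linear pieces $Z(\xi)$, indexed by $\Pi=\Pi_0$ or $\Pi_1$. Consider the complex of sheaves on $Y$ with terms
$\mathcal C^q=\oplus_{\xi_0\prec\cdots\prec\xi_q}\Q_{Z(\xi_0)}$, and set $\Phi^*(Z_\bullet)=H^*_c(Y,W^*\cK\otimes\mathcal C^\bullet)$. There are natural maps
\begin{equation}\label{eq:maps}
\Phi^*(Y)\longrightarrow\Phi^*(\textstyle\bigcup_\xi Z(\xi))\longrightarrow\Phi^*(Z_\bullet).
\end{equation}
The stalk of $\mathcal C^\bullet$ at $y$ is the cochain complex of $\{\xi:y\in Z(\xi)\}$. If
$Z(\xi)\cap Z(\xi')=Z(\xi\wedge\xi')$ for all $\xi,\xi'$, then this poset is empty or has a least element. In that case the second map is an isomorphism.

Let $\cS_n\subset S\times\Pi$ be the closed subspace whose fibre over $x$ is the upper set $\{\xi:\omega_x(Z(\xi))\leq n\}$.

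\begin{proposition}\label{prop:ss}
(a) There is a spectral sequence converging to $\Phi^*(Z_\bullet)$, with rows indexed by $n$. For $n<\chi_h(c)$, the row $n$ of $E_2$ is $H^*_c(\cS_n)$, where $H_c^i(\cS_n)$ sits in total degree $i+2(\rk K^0-1-n)$.
The class $u$ acts by restriction from $\cS_n$ to $\cS_{n-1}$. The spectral sequence is natural for passing to smaller pieces and to closed subsets of $S$.

(b) For fixed $d$ and $c\gg0$, the rows with $n\geq\chi_h(c)$ are zero in total degree $2N+2r-d$.

(c) Suppose that $S=Q$, that the data are algebraic, and that $\omega_x$ is independent of $x$, so that $\cS_n=Q\times\Sigma_n$. Then the spectral sequence degenerates at $E_2$.
Its filtration is the weight filtration, and the row $n$ has weight $2(N+r-n)$.
\end{proposition}
\begin{proof}
Push each term of $W^*\cK\otimes\mathcal C^\bullet$ forward to $S$, and filter it by the canonical filtration. By Lemma \ref{lem:piece}, the graded
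piece with index $n<\chi_h(c)$ is a shift of the complex of fibrewise simplicial cochains of $\cS_n\to S$. This proves (a).

For general $n$, the stalks of the graded piece are the relative cochains of the pair of upper sets
$(\{\omega_x\leq n\},\{\nu<n\})$. By Lemma \ref{lem:poset}, the row $n$ therefore lies in total degrees at most
$\dim_\R S+|\cV|+1+2(\rk K^0-1-n)$. That is, $d\geq2n-|\cV|-2$ there. This proves (b).

In (c), the cohomology sheaves on $Q$ are constant, and $H^*_c(Q)$ lies in a single degree. So our spectral sequence is the Mayer--Vietoris
spectral sequence with $E_1$--terms $\Phi^*(Z(\xi_0))$. These groups are Tate twists of the compactly supported cohomology of projective bundles over $Q$, so they are pure of
weight equal to the degree. Hence the row $n$ is pure of weight $2(N+r-n)$, and all differentials between different rows vanish.
\end{proof}

In the applications we fix $d$ and take $c\gg0$. By the bound $d\geq 2n-|\cV|-2$, only finitely many rows matter. We choose
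$c$ so that the corresponding sublevel sets in the first quadrant lie in the rectangle $[0,c]$.

\section{The analytic lattice cohomology}

\subsection{}\label{ss:an} We apply Section 5 to $\partial^0={\rm diag}(\mu(a),1)$ over $Q$, and write $Y^0$ for $Y$. Put
$\overline F(l)=F(l)/F(c)\subset H^0(\cL|_c)$. Let $Z^{an}(l,l')$ be the linear piece given by
\[A=\overline F(l)\oplus V,\qquad C=G(l')\oplus0.\]
We use the index set $\Pi_0$ for an arbitrary link. If $M$ is a $\Q HS^3$ we may also use $\Pi_1$. In both cases
$\mu(a)\overline F(l)\subset G(l')$, by \eqref{eq:FG} and \eqref{eq:QHS}. Hence $J_a=\overline F(l)$, and \eqref{eq:omega} becomes
\begin{equation}\label{eq:oman}
\omega_a(Z^{an}(l,l'))=\hh(l)-\fg(l').
\end{equation}

\begin{proposition}\label{prop:an}
The map $\Phi^*(Y^0)\to\Phi^*(Z^{an}_\bullet)$ is an isomorphism.
\end{proposition}
\begin{proof}
The second map of \eqref{eq:maps} is an isomorphism by \eqref{eq:FG}. Write $s=(s_0,s')$ and $\beta=(\beta_0,\beta')$. Then
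$W=\beta_0(\mu(a)s_0)+\beta'(s')$ is an affine function of $a$. Projecting along $Q$, we see that $\Phi^*(Y^0)$ restricts isomorphically
to the locus where this function is constant, that is, where $\beta_0$ kills $s_0\cdot H^1(\cO_{\tX})$.

Every piece lies in this locus. Conversely, \eqref{eq:FG} and $G(c)=0$ give $s_0\cdot H^1(\cO_{\tX})=G(l)$ for $l=\ord s_0$. So each point of the locus lies in some $Z^{an}(l,l)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}
By \eqref{eq:Y} and Propositions \ref{prop:ss} and \ref{prop:an},
\[\Gr_n\TT^{2n-q}(\cL)\simeq H^q(\Sigma^{an}_n),\qquad\Sigma_n^{an}=\{(l,l')\in\Pi:\hh(l)-\fg(l')\leq n\}.\]
This is compatible with $U$, and there are no other weights. For $\Pi=\Pi_0$, Lemma \ref{lem:poset} identifies $\Sigma^{an}_n$ with
$\widehat S^{an}_n$ up to homotopy. If $M$ is a $\Q HS^3$ and $\Pi=\Pi_1$, Lemmas \ref{lem:poset} and \ref{lem:cubes} identify it with $S_n^{an}$. All these
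equivalences are inclusions of posets, so they are compatible as $n$ varies. \qed

\section{Comparison with the topological lattice cohomology}

\subsection{The lattice over the character torus}
Let the link be arbitrary. For $\rho\in\Omega$ and a cube $[l,l']$ in the first quadrant, set
\[\omega_\rho([l,l'])=\chi_h(l)-h^1(\cL(-l)\otimes\rho|_{l'-l}).\]
The cohomology here is taken on a reduced curve. Let $\cS^{top}_n\subset\Omega\times\R_{\geq0}^{\cV}$ be the closed
set whose fibre over $\rho$ is the subcomplex of the barycentric subdivision spanned by the centres of the cubes with $\omega_\rho\leq n$.
Since $\chi_h$ grows quadratically and the $h^1$ term at most linearly, only finitely many cubes occur.

\begin{theorem}\label{th:top}
There is a spectral sequence converging to $\DD^*_h\otimes\Q$, whose $E_2$--term in degree $d$ is
$\oplus_nH_c^{2b_1+2n-d}(\cS_n^{top})$. On $E_2$ the action of $U$ is the restriction.
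\end{theorem}
\begin{proof}
We apply Section 5 to $\partial$ over $B$. For $(l,l')\in\Pi_1$ let $Z^{top}(l,l')$ be the linear piece with $A=K^0(l)$ and $C=K^1(l')$.

By \eqref{eq:K}, the space $J_b$ does not change if $l'$ is replaced by $m=\max\{l,l'\}$. Hence
$\dim J_b=\rk K^0(m)+h^0(\cL_b(-l)|_{m-l})$. As $m-l\leq E$, this depends only on the component $\rho$ of $b$. On a cube,
\eqref{eq:omega} gives exactly $\omega_\rho$. By Lemma \ref{lem:poset}, applied to each fibre, $\cS_n$ has the same compactly supported cohomology as $Q_0\times\cS^{top}_n$.

By \eqref{eq:Y} and Proposition \ref{prop:ss}, it remains to prove that both maps of \eqref{eq:maps} are isomorphisms. For the second
this follows from \eqref{eq:K}. For the first, let $Z$ be the union of the pieces and stratify $\bP K^0$ by $l=\ord s$. Over such a stratum, $Z$ is the
subbundle of $Y$ on which $\beta$ kills $K^1(l^+)$. By Lemma \ref{lem:red}(a), the direct images from $Y$ and from $Z$ are supported on $\bD_l$ and on
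$\bE_l$, respectively.

By base change it is enough to compare them over each fibre of $\bE_l\to\overline\bD_l$. There, by Lemmas \ref{lem:strata}(a) and
\ref{lem:red}(b), the restriction is up to sign the Gysin map of the inclusion of the fibre of $\bD_l$ in the fibre of $\bE_l$. Both fibres are
contractible manifolds, by Lemma \ref{lem:strata}(b). So this Gysin map is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{main}(e)}
Assume that $M$ is a $\Q HS^3$. Then $\Omega$ is a point, $B=Q$, and Proposition \ref{prop:ss}(c) applies to $Z_\bullet^{top}$. Write
$\Sigma^{top}_n\subset\Pi_1$ for its sublevel sets. With Lemmas \ref{lem:poset} and \ref{lem:cubes} we get
\[\Gr_n\DD_h^{2n-q}\simeq H^q(\Sigma_n^{top})\simeq H^q(S^{top}_n).\]

To compute $\spc$, we rescale the arrangement as in \ref{ss:resc}. For $\tau>0$ put
\[A^\tau_a=g_\tau^{-1}K^0(l)_{\tau^2a},\qquad C^\tau_a=k_\tau^{-1}K^1(l')_{\tau^2a}.\]
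We claim that these extend to subbundles over $Q\times[0,1]$, with
\[A^0=\overline F(l)\oplus{\rm pr}_V K^0(l)_0,\qquad C^0=G(l')\oplus(V\cap K^1(l')_0).\]
Take a holomorphic frame of $K^0(l)$ near $0$ whose first vectors give, at $0$, a basis of
$K^0(l)_0\cap H^0(\cL|_c)=\overline F(l)$. At $\tau^2a$ their $V$--components are $O(\tau^2)$. So after applying $g_\tau^{-1}$ they still converge to this basis.
After applying $\tau g_\tau^{-1}$, the remaining vectors converge to a basis of ${\rm pr}_VK^0(l)_0$. For $C^\tau$ we argue in the same way, with the two summands
interchanged, using that $K^1(l')_0$ projects onto $G(l')\subset H^1(\cL)$. This proves the claim.

We obtain an arrangement $\mathcal Z_\bullet$ for $\partial^\tau$ over $Q\times[0,1]$. At $\tau=1$ it is $Z^{top}_\bullet$. At $\tau=0$ it is an arrangement
$Z^0_\bullet\subset Z^{an}_\bullet$. By \eqref{eq:QHS} the weights of $Z^0_\bullet$ do not depend on $a$; let $\Sigma^0_n$ be its sublevel sets. They satisfy
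$\Sigma_n^{top}\subset\Sigma_n^0\subset\Sigma^{an}_n$, the first inclusion by semicontinuity.

Over $(0,1]$, rescaling makes $Y$, $W$ and the arrangement a product. So the middle arrow below is an isomorphism, already on the $E_2$--terms:
\[\Phi^*(Z^{an}_\bullet)\longrightarrow\Phi^*(Z^0_\bullet)\stackrel{\simeq}{\longleftarrow}\Phi^*(\mathcal Z_\bullet)\longrightarrow\Phi^*(Z^{top}_\bullet).\]
The maps \eqref{eq:Y} and \eqref{eq:maps} are natural. So under the isomorphisms of Proposition \ref{prop:an} and Theorem \ref{th:top}, this composite is $\spc$.

Each arrow comes from a morphism of spectral sequences. Therefore $\spc$ preserves their filtrations, which at the two ends are the weight filtrations. The space $\cS_n$ of $\mathcal Z_\bullet$ is
\[Q\times\big((\Sigma^0_n\times\{0\})\cup(\Sigma^{top}_n\times[0,1])\big).\]
Hence on the row $n$ the composite is the restriction $H^q(\Sigma^{an}_n)\to H^q(\Sigma^{top}_n)$. By Lemmas \ref{lem:poset} and \ref{lem:cubes}, this is the map induced by
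$S^{top}_n\subset S^{an}_n$, namely $\mathfrak H^*_h\otimes\Q$. \qed

\section{Examples}

\subsection{} We write $\mathcal T^+_d$ for the module $\Z[U,U^{-1}]/U\Z[U]$ with lowest degree $d$.

\begin{example} Let $(X,o)$ be a cusp singularity, resolved so that $E$ is a cycle of rational curves, and let $h=0$. Here $K_{\tX}=-E$, so
$Q_0=0$ and $B=\C^*$. Also $h^1(\cL_b)=h^1(\cL_b|_E)$, which is $1$ for the trivial bundle and $0$ otherwise. The cone in \ref{par:LH} is therefore a skyscraper
sheaf in degree $2N$, and
\[\DD_0^*\simeq\mathcal T_0^+\oplus\mathcal T^+_1\oplus\Z,\]
with the last summand in degree $0$. One cusp link is the zero surgery on the figure eight knot. For it this agrees, up to a shift,
with the group $HF^+$ computed in \cite[\S8]{OS}.
\end{example}

\begin{example}\label{ex:ker}
For every $m\geq1$ there is a singularity with link $\Sigma(2,3,12m+7)$ for which $\ker\mathfrak H^0_0$ has rank at least $m$.

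Start from $x^2+y^3+z^{12m+7}=0$. Let $\overline X$ be the partial resolution which extracts only the central curve $E_0$. For the $\C^*$--action, $z$ has degree $6$, and
the homogeneous functions of degree at most $12m+1$ are the multiples of powers of $z$. By graded duality, $H^1(\cO_{\overline X})$ has a basis $z^i\theta$, $0\leq i\leq2m$, where
$\theta$ has degree $1$.

Cover $E_0$ by two discs which overlap in an annulus free of singular points of $\overline X$. Represent $\theta$ by a homogeneous function over the annulus. Near $E_0$, reglue the two
halves of $\overline X$ by the action of $1+z^m\theta\in\C^*$. This changes neither the singular points nor the normal bundle of $E_0$. So contracting $E_0$ gives a singularity with the
same graph.

The regluing multiplies a function of degree $i$ by $(1+z^m\theta)^i$. Suppose that a function on the new surface has leading term $z^j$. Comparing its two halves in
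degree $6j+6m+1$ shows that $6j\,z^{j+m}\theta$ is a coboundary. This is impossible for $1\leq j\leq m$. So every function in the maximal ideal has order at least $6m+2$ along $E_0$.

On the other hand, the regluing does not change the sheaf $\cO_{\overline X}/\cO_{\overline X}(-(6m+2)E_0)$, and this sheaf has $h^1=m+1$. Let $l$ be the least cycle with
$E_0$--coefficient $6m+2$ such that $(l,E_v)\leq0$ for the other components. The singularities of $\overline X$ are rational, so the derived direct image of $\cO_l$ on $\overline X$ is this
sheaf. Hence $\hh(l)=1$, $\fg(l)=m+1$ and $w^{an}(l)=-m$.

The graph is elliptic, that is, $\min\chi_0=0$. So for $-m\leq n<0$ the space $S^{an}_n$ is nonempty while $S_n^{top}$ is empty, and the claim follows.
\end{example}

\begin{problem} Let $b_1(M)>0$. Is $\DD^*_h$, up to a shift, the group $HF^+$ of $-M$ in the corresponding torsion spin$^c$--structure?
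\end{problem}

\end{document}
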